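\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Target mass correction with the exact threshold and no higher twist,
based on a tower of re-scaled parton densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The target mass correction (TMC) of Georgi and Politzer gives structure
functions that do not vanish in the forbidden region $x>1$. The remedies in
use, including the re-scaling of parton densities, depart from the twist-two
operator product expansion at a finite order in $1/Q^2$. We give an explicit
re-scaling that departs from it at no order. It is linear, needs no
parametrization and commutes with the Wilson coefficients. The corrected
structure functions vanish continuously at threshold, and they are
non-negative when the input densities are non-increasing. Their Nachtmann
moments equal the twist-two moments up to exponentially small terms. For a
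scaling input they come from a conserved and local current commutator with the
correct spectrum, so these principles do not force any higher-twist term. We
also prove that the accuracy is the best possible, up to the constant in the
exponent. For $Q/M\lesssim N\le Q^2/M^2$, our relative error on the moments of
spin up to $N$ is at most $4\exp(-cQ^2/NM^2)$, while for a density with a
power-law end point no non-negative structure function confined to $x\le1$ can
do better than $\exp(-CQ^2/NM^2)$.
\end{abstract}

\section{Introduction}
Deep inelastic scattering (DIS) is our main source of information on the
parton densities of the nucleon. Much of the data at large Bjorken $x$ lies at
moderate $Q^2$, where the nucleon mass $M$ cannot be neglected.

The twist-two mass effects were obtained from the operator product expansion
(OPE) by Nachtmann \cite{N} and by Georgi and Politzer (GP) \cite{GP}. Ellis,
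Furmanski and Petronzio recovered them from a model of on-shell partons
\cite{EFP}. Higher orders and weak currents are treated in
Refs.~\cite{KR,Rev}. In all these works the densities are evaluated at the
Nachtmann variable
\begin{equation}\label{xi}
\xi=\frac{2x}{1+r},\qquad r=\sqrt{1+4\rho x^2},\qquad \rho=\frac{M^2}{Q^2}.
\end{equation}
Since $\xi_0=\xi(x=1)<1$, the corrected structure functions extend beyond
$x=1$. This is the threshold problem \cite{GTW}.

De R\'ujula, Georgi and Politzer argued that operators of higher twist repair
the threshold \cite{DGP}. Others changed the leading-twist formula, by an
ansatz for the moments \cite{BJT}, by threshold-dependent densities \cite{SM},
by truncating the expansion in $1/Q^2$ \cite{KP,SBMS}, by smearing over a jet
mass \cite{AQ}, or by a step function \cite{DLM}. Yazdanpannah, Mohammadi pour
and Mirjalili \cite{YMM} compared three re-scalings of a parametrized density.
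They favoured the third, in which $x$ becomes $\xi$ everywhere except in the
factor $(1-x)^\beta$. The role of higher twist at threshold is still described
as a conjecture in Ref.~\cite{Ruiz}, and the CJ26 global analysis \cite{CJ}
notes that prescriptions continue to differ on this point.

Here we show that the threshold can be restored without any power correction.
We superpose densities at the re-scaled arguments $\xi(1+\sigma/Q^2)$, where
$\sigma$ runs over a tower of squared masses above $M^2$. A superposition of
this form is the jet mass correction of Accardi and Qiu \cite{AQ}, which is
the closest earlier work. Their weight is a probability distribution, and so
it produces a $1/Q^2$ term. Our weight changes sign and all its moments beyond
the zeroth vanish, but its primitive is non-negative, which keeps the cross
sections positive. The idea that a positive spectrum with a gap can reproduce
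a parton-model amplitude up to exponentially small terms goes back, for
two-point functions, to Migdal \cite{Mig}.

Sec.~2 recalls the GP equations. In Sec.~3 we put the Nachtmann moments in a
convenient form and explain what a solution must achieve. In Sec.~4 we define
the re-scaling and prove its properties. In Sec.~5 we compare it with earlier
prescriptions and prove that its accuracy is optimal. Sec.~6 concludes.

\section{The master equations of Georgi and Politzer}
Let $F_i^0$ be the massless structure functions at any order in $\alpha_s$,
and put
\[
f_T=2F_1^0,\qquad f_L=F_L^0/\xi,\qquad f=f_T+f_L=F_2^0/\xi .
\]
At leading order $f_L=0$ and $f=\sum_q e_q^2(q+\bar q)$. We suppress the
argument $Q^2$. Throughout, these densities are non-negative, locally
absolutely continuous on $\xi>0$ and zero for $\xi\ge1$, and
$\int_0^1\xi f\,d\xi$ is finite. With
\begin{equation}\label{hg}
h(\xi)=\int_\xi^1\frac{f(v)}{v}\,dv,\qquad g(\xi)=\int_\xi^1h(v)\,dv,
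\end{equation}
the master equations are \cite{GP,Rev}
\begin{align}
F_1&=\frac{x}{2\xi r}f_T(\xi)+\frac{\rho x^2}{r^2}h(\xi)
      +\frac{2\rho^2x^3}{r^3}g(\xi),\label{F1}\\
F_L&=\frac{x^2}{\xi r}f_L(\xi)+\frac{4\rho x^3}{r^2}h(\xi)
      +\frac{8\rho^2x^4}{r^3}g(\xi),\label{FL}\\
F_2&=\frac{2xF_1+F_L}{r^2}
    =\frac{x^2}{\xi r^3}f(\xi)+\frac{6\rho x^3}{r^4}h(\xi)
      +\frac{12\rho^2x^4}{r^5}g(\xi).\label{F2}
\end{align}
All the coefficients are positive. In terms of $u=\rho\xi^2$, which is less
than one for every $x$, we have
\begin{equation}\label{kin}
x=\frac{\xi}{1-u},\qquad r=\frac{1+u}{1-u},\qquad
dx=\frac{1+u}{(1-u)^2}\,d\xi .
\end{equation}
The hadronic mass, $W^2=M^2+Q^2(1/x-1)$, therefore obeys
\begin{equation}\label{W}
Q^2(1/\xi-1)=W^2-M^2(1-\xi).
\end{equation}

\section{Moments and the threshold, motivations}
The Nachtmann moments of a structure function are
\begin{equation}\label{mu}
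\mu_n=\int_0^1dx\,\frac{\xi^{n+1}}{x^3}\,
\frac{3+3(n+1)r+n(n+2)r^2}{(n+2)(n+3)}\,F_2
=\int_0^1dx\,(1-u)P_nF_2 ,
\end{equation}
where, by Eq.~(\ref{kin}),
\[
P_n=\xi^{n-2}\left[1+\frac{2(n-1)}{n+2}\,u
+\frac{n(n-1)}{(n+2)(n+3)}\,u^2\right].
\]
For even $n\ge2$ the OPE states that $\mu_n$ equals
\begin{equation}
A_n=\int_0^1\xi^{n-1}f(\xi)\,d\xi
\end{equation}
plus powers of $1/Q^2$ that come only from higher twist \cite{N}. A
prescription that puts a power of $1/Q^2$ into $\mu_n-A_n$ thus adds a
higher-twist term of its own.

We shall need two identities. Define
\[
\alpha_n=\frac{2(n+5)}{n+2},\qquad \gamma_n=\frac{(n+6)(n+7)}{(n+3)(n+4)} .
\]
Comparing powers of $u$ gives
$P_n+\alpha_n\rho P_{n+2}+\gamma_n\rho^2P_{n+4}=\xi^{n-2}(1+u)^4$. Hence, for
any $F_2$,
\begin{equation}\label{id1}
\mu_n+\alpha_n\rho\,\mu_{n+2}+\gamma_n\rho^2\mu_{n+4}
=\int_0^1dx\,\xi^{n-2}(1+u)^4(1-u)F_2 .
\end{equation}
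For the GP function (\ref{F2}) one has $(1+u)^4(1-u)F_2\,dx=D\,d\xi$, with
\begin{equation}\label{D}
D(\xi)=(1+u)^2\xi f+6\rho\xi^3(1+u)h+12\rho^2\xi^4g .
\end{equation}
Using $\int_0^1\xi^{k-1}h\,d\xi=A_k/k$ and
$\int_0^1\xi^{k-2}g\,d\xi=A_k/[k(k-1)]$, we get the second identity,
\begin{equation}\label{id2}
A_n+\alpha_n\rho A_{n+2}+\gamma_n\rho^2A_{n+4}=\int_0^1\xi^{n-2}D\,d\xi .
\end{equation}

These imply the known relation
\begin{equation}\label{inv}
\int_0^1\frac{P_nD}{(1+u)^4}\,d\xi=A_n .
\end{equation}
Indeed, at fixed $f$ the difference $e_n$ of the two sides is analytic in
$\rho>-1$ and obeys $e_n=-\alpha_n\rho e_{n+2}-\gamma_n\rho^2e_{n+4}$. By
induction all its Taylor coefficients at $\rho=0$ vanish.

The physical moment (\ref{mu}) covers only the part $\xi\le\xi_0$ of the
integral (\ref{inv}). If $f$ vanished above $\xi_0$, we would have $\mu_n=A_n$
and no threshold problem. We therefore look for a non-negative density
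$\tilde f$ that vanishes above $\xi_0$ and whose moments are as close as
possible to those of $f$.

\section{TMC, based on a tower of re-scaled partons}
Fix a threshold mass $W_0\ge M$, for example $M$ or $M+m_\pi$, and put
$\eta=W_0^2/Q^2$. Fix $\Lambda>1$ and a smooth probability density $w$
supported in $[1,\Lambda]$. Let $m$ run over the numbers $(i^2+j^2)/2$ with
$i,j$ positive and odd, counted with multiplicity, so that
$m=1,5,5,9,13,13,\dots$. Define
\begin{equation}\label{Phi}
\Phi(s)=\frac8\pi\sum_m\frac{s}{m^2}\,w\!\left(\frac sm\right),
\qquad H(s)=\Phi'(s).
\end{equation}
The sum is locally finite. Thus $\Phi$ is smooth and non-negative, and it
vanishes for $s\le1$. The re-scaled density is
\begin{align}
\tilde f(\xi)&=\int_1^\infty ds\,H(s)\,f\big(\xi(1+\eta s)\big)\label{def}\\
&=-\frac{8\eta\xi}{\pi}\int d\lambda\,\lambda w(\lambda)
\sum_m f'\big(\xi(1+\lambda m\eta)\big),\label{def2}
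\end{align}
where the second line follows on integrating by parts. We treat $f_T$ and
$f_L$ in the same way, and write $\tilde F_i$ for the result of inserting the
re-scaled densities in Eqs.~(\ref{hg})--(\ref{F2}).

Eq.~(\ref{def}) is a Mellin convolution whose kernel does not depend on $f$.
At fixed $\eta$ it commutes with the Wilson coefficients and with evolution in
the factorization scale. It can be applied to each quark and gluon density, or
it can be absorbed in the coefficient functions, leaving the usual universal
densities untouched.

Our main result is that the following statements hold at every $Q^2>0$.

\medskip\noindent
I) \emph{Threshold.} The $\tilde F_i$ are continuous and vanish for
$W^2\le W_0^2$, and in particular for $x\ge1$.

\medskip\noindent
II) \emph{Positivity.} If $f$ is non-increasing, then $\tilde F_2\ge0$. If
$f_T$ and $f_L$ are non-increasing, then also $\tilde F_1,\tilde F_L\ge0$.

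\medskip\noindent
III) \emph{Moments.} For all $n\ge2$ the Nachtmann moments of $\tilde F_2$ are
$\tilde\mu_n=R_nA_n$, where $R_n$ does not depend on $f$ and
\begin{equation}\label{main}
0\le1-R_n\le4\exp\left(-\frac{a}{n+\sqrt a}\right),\qquad
a=\frac{\pi^2Q^2}{2\Lambda W_0^2}.
\end{equation}

\noindent
IV) \emph{Agreement with GP.} If the densities are smooth on $(0,1)$, each
term of the master equations changes by less than any power of
$W_0^2/(W^2-M^2)$, in the precise sense of Eq.~(\ref{point}) below.

\medskip\noindent
V) \emph{Locality.} If $f$ does not depend on $Q^2$ and $f_L=0$, the
$\tilde F_i$ are the structure functions of a covariant, conserved and
crossing-odd tensor $C^{\mu\nu}(p,q)$, defined for all $q$. It vanishes unless
$p+q$ or $p-q$ lies in the forward cone with mass at least $W_0$. Its Fourier
transform vanishes at spacelike separation.

\medskip
We first establish the properties of $H$. On the plane let
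$\varphi(\mathbf v)=(2/|\mathbf v|^2)^2\,w(2/|\mathbf v|^2)$. This function is
smooth, has compact support and has integral $2\pi$. Poisson summation gives
\[
\Phi(s)=\frac{2}{\pi s}\sum_{\mathbf v\in(2\mathbb Z+1)^2}
\varphi\!\left(\frac{\mathbf v}{\sqrt s}\right)
=\frac1{2\pi}\sum_{\mathbf k\in\mathbb Z^2}(-1)^{k_1+k_2}\,
\hat\varphi(\pi\sqrt s\,\mathbf k),
\]
with $\hat\varphi(\mathbf k)=\int\varphi\,e^{-i\mathbf k\cdot\mathbf v}d^2v$.
The term $\mathbf k=0$ equals one, and $\hat\varphi$ is a Schwartz function.
So $\Phi-1$, $H$ and $H'$ fall faster than any power of $s$.

In one dimension, Poisson summation gives
\[
\sum_{j=1,3,\dots}e^{-zj^2/2}=\sqrt{\frac{\pi}{8z}}\;\vartheta(z),\qquad
\vartheta(z)=\sum_{k\in\mathbb Z}(-1)^ke^{-\pi^2k^2/2z}.
\]
The sum over $m$ is the square of a sum of this kind, so the Laplace transform
of $H$ is
\begin{equation}\label{lap}
\hat H(z)=z\int_0^\infty e^{-zs}\Phi\,ds
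=\int d\lambda\,w(\lambda)\,\frac{8\lambda z}{\pi}\sum_me^{-\lambda zm}
=\int d\lambda\,w(\lambda)\,\vartheta(\lambda z)^2 .
\end{equation}
The function $\vartheta$ is positive. Its series alternates with decreasing
terms, so $1-2e^{-\pi^2/2z}\le\vartheta\le1$. It follows that
\begin{equation}\label{lapb}
0\le1-\hat H(z)\le4e^{-\pi^2/(2\Lambda z)} .
\end{equation}
Since $H$ decays rapidly, $\hat H$ is smooth up to $z=0$, and
Eq.~(\ref{lapb}) fixes all its derivatives there:
\begin{equation}\label{mom}
\int H\,ds=1,\qquad \int s^kH\,ds=0\quad(k=1,2,\dots).
\end{equation}

\medskip\noindent\emph{Proof of I and II.}
The density (\ref{def}) is continuous and vanishes when $1/\xi-1\le\eta$. The
same is then true of $\tilde h$ and $\tilde g$. By Eq.~(\ref{W}) this region
contains all points with $W^2\le W_0^2$. If $f'\le0$, every term of
Eq.~(\ref{def2}) is non-negative, and the master equations have positive
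coefficients.

\medskip\noindent\emph{Proof of III.}
Since $\tilde f$ vanishes above $\xi_0$, the linear relation (\ref{inv}) gives
\[
\tilde\mu_n=\int_0^1\xi^{n-1}\tilde f\,d\xi=R_nA_n,\qquad
R_n=\int\frac{H(s)\,ds}{(1+\eta s)^n}
=\int_0^\infty\frac{t^{n-1}e^{-t}}{\Gamma(n)}\,\hat H(\eta t)\,dt .
\]
From Eq.~(\ref{lapb}),
\begin{equation}\label{bessel}
0\le1-R_n\le4\int_0^\infty\frac{t^{n-1}e^{-t-a/t}}{\Gamma(n)}\,dt
=\frac{8a^{n/2}K_n(2\sqrt a)}{\Gamma(n)} ,
\end{equation}
where $K_n$ is the modified Bessel function. For $0<\theta<1$ we have
$a/t\ge2\sqrt{a\theta}-\theta t$. The integral is therefore at most
\[
e^{-2\sqrt{a\theta}}(1-\theta)^{-n}
\le\exp\left(-2\sqrt{a\theta}+\frac{n\theta}{1-\theta}\right).
\]
With $\theta=a/(n+\sqrt a)^2$ the exponent is
$-2a/(n+\sqrt a)+a/(n+2\sqrt a)$. This proves Eq.~(\ref{main}).

\medskip\noindent\emph{Proof of IV.}
A change of variables in Eq.~(\ref{hg}) shows that $h$ and $g/\xi$ transform
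by the same rule (\ref{def}) as the densities. Let $\phi$ be any of these
functions. For $\xi<1$ and $k\ge1$ put
\[
B_k=\sup_{v\ge\xi}|\phi(v)|+\max_{1\le j\le k}\,(1-\xi)^j
\sup_{\xi\le v\le(1+\xi)/2}|\phi^{(j)}(v)| .
\]
For every $\Delta\ge0$, $\phi(\xi+\Delta)$ differs from its Taylor polynomial
of degree $k-1$ by at most a $k$-dependent constant times
$B_k[\Delta/(1-\xi)]^k$. For $\Delta\le(1-\xi)/2$ this is Lagrange's
remainder. For larger $\Delta$ it follows by bounding each term separately.
Now set $\Delta=\xi\eta s$ and integrate against $H$. By Eq.~(\ref{mom}) the
polynomial contributes exactly $\phi(\xi)$. Using Eq.~(\ref{W}), we obtain
\begin{equation}\label{point}
|\tilde\phi(\xi)-\phi(\xi)|\le C_kB_k
\left(\frac{W_0^2}{W^2-M^2(1-\xi)}\right)^{k},
\end{equation}
where $C_k$ depends only on $k$ and $w$. In particular, for given densities
and fixed $x<1$, the $\tilde F_i$ agree with GP to all orders in $1/Q^2$.

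\medskip\noindent\emph{Proof of V.}
We use the on-shell parton kinematics of Ref.~\cite{EFP} to write a
representation of the Jost--Lehmann--Dyson type \cite{JLD}. In the target rest
frame let $\ell=\frac M2(1,\hat{\mathbf n})$, and let $\langle\cdot\rangle$
denote the average over the unit vector $\hat{\mathbf n}$. Define
\begin{gather*}
t^{\mu\nu}=(\ell\cdot q)(\ell^\mu q^\nu+q^\mu\ell^\nu)
-q^2\ell^\mu\ell^\nu-(\ell\cdot q)^2g^{\mu\nu},\qquad
\psi(y)=2yf(y)+4\int_y^1f(v)\,dv,\\
J(\sigma)=W_0^{-2}H(\sigma/W_0^2),\qquad
E(\kappa)=\mathrm{sgn}(\kappa^0)\,J'(\kappa^2).
\end{gather*}
The function $\psi$ is integrable, with $\psi(1)=0$ and $\psi'=-2(f-yf')$. We
claim that the required tensor is
\begin{equation}\label{C}
C^{\mu\nu}=\int_0^1dy\,\psi(y)\,
\big\langle t^{\mu\nu}\,[E(q+y\ell)+E(q-y\ell)]\big\rangle .
\end{equation}

It is covariant and odd in $q$, and it is conserved because
$q_\mu t^{\mu\nu}=0$. Next,
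$E(\kappa)=\int d\sigma\,J'(\sigma)\,\mathrm{sgn}(\kappa^0)\delta(\kappa^2-\sigma)$
is a superposition of free-field commutators. Its Fourier transform vanishes
at spacelike separation. Shifting $q$ and multiplying by a polynomial in $q$
preserve this property.

The vectors $p\pm y\ell$ lie in the closed forward cone, since their squares
are $M^2(1\pm y)$. Also, $E(\kappa)\ne0$ requires $\kappa^2\ge W_0^2$. If
$\kappa=q\pm y\ell$ points forward, then $p+q=\kappa+(p\mp y\ell)$ points
forward with mass at least $W_0$. If $\kappa$ points backward, the same holds
for $p-q$. This is the spectral condition.

It remains to evaluate Eq.~(\ref{C}) for $q^2=-Q^2<0$ and $q^0>0$. No backward
$\kappa$ contributes, because $p-q$ has energy below $M$. A forward $q-y\ell$
would make $q$ timelike. So only the first term survives, with a positive
sign. Put $\omega=2\ell\cdot q/Q^2$, so that $(q+y\ell)^2=Q^2(y\omega-1)$.
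Integrating by parts in $y$ gives
$C^{\mu\nu}=\langle t^{\mu\nu}Z(\omega)\rangle$, where $Z=0$ for $\omega\le1$
and otherwise
\[
Z=\frac{2}{Q^4\omega^2}\int ds\,H(s)\,(f-yf')\Big|_{y=(1+\eta s)/\omega}
=\frac{2G'(\omega)}{Q^4\omega^2},\qquad G(\omega)=\omega\tilde f(1/\omega).
\]
Under the angular average, $\omega$ is uniform on $[-\rho\xi,1/\xi]$, an
interval of length $r/x$. The part of $\ell$ transverse to $\mathbf q$ has
$\ell_T^2=M^2(x/r)^2(\rho+\omega/x-\omega^2)$. Contracting with transverse and
longitudinal polarization vectors gives
\[
F_1=\Big\langle Z\Big(\frac{Q^4\omega^2}{4}+\frac{Q^2\ell_T^2}{2}\Big)\Big\rangle,
\qquad \frac{F_L}{2x}=\langle ZQ^2\ell_T^2\rangle .
\]
The two averages are $\langle ZQ^4\omega^2/4\rangle=x\tilde f(\xi)/(2\xi r)$
and, after an integration by parts,
\[
\langle ZQ^2\ell_T^2\rangle
=\frac{2\rho x^3}{r^3}\int_1^{1/\xi}G
\left(\frac1{x\omega^2}+\frac{2\rho}{\omega^3}\right)d\omega
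=\frac{2\rho x^3}{r^3}\left(\frac rx\,\tilde h+2\rho\,\tilde g\right).
\]
Here we used $\int_\xi^1\tilde f\,dv=\tilde g+\xi\tilde h$ and
$1/x+2\rho\xi=r/x$. These are Eqs.~(\ref{F1}) and (\ref{FL}) for the re-scaled
density, which proves V.

\medskip
Two variants are useful. First, suppose that only $\xi^{-\tau}f$ is
non-increasing, for some $\tau>0$. Such a $\tau$ exists whenever $\xi f'/f$ is
bounded above. It does exist for the parametrization used in Ref.~\cite{YMM}
when its polynomial factor is positive on $[0,1]$. We then apply
Eq.~(\ref{def}) to $\xi^{-\tau}f$ and multiply by $\xi^\tau$. Properties I--IV
follow as before, with $R_n$ replaced by $R_{n+\tau}$.

Second, taking $w=\delta(\lambda-1)$ removes the integral from
Eq.~(\ref{def2}):
\begin{equation}\label{simple}
\tilde f(\xi)=-\frac{8\eta\xi}{\pi}\Big[f'\big(\xi(1+\eta)\big)
+2f'\big(\xi(1+5\eta)\big)+f'\big(\xi(1+9\eta)\big)+\cdots\Big].
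\end{equation}
The sum ends when the argument reaches one. If $f'$ is continuous, I--III hold
for this formula with $\Lambda=1$, because their proofs use only
Eqs.~(\ref{def2}) and (\ref{lap}). The smoothing is needed for IV.

\section{Discussion and results}
We first compare with earlier prescriptions, for a density that falls as
$(1-\xi)^\beta$.

The third re-scaling of Ref.~\cite{YMM} gives, at leading order,
$F_2^{\rm III}=xf(\xi)[(1-x)/(1-\xi)]^\beta$. Expanding at fixed $x$ with
$\xi=x-\rho x^3+O(\rho^2)$, we find
\begin{equation}
F_2^{\rm III}-F_2^{\rm GP}
=\rho x^3\left[\left(5-\frac{\beta x}{1-x}\right)f(x)-6h(x)\right]+O(\rho^2).
\end{equation}
If the ansatz is applied to $xf$ instead of $f$, the 5 becomes 4. In both
cases the bracket is non-zero near $x=1$, so the mismatch has the same order
as the TMC itself.

The threshold-dependent factor $(\xi_0-\xi)^\beta$ of Ref.~\cite{SM} also
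changes the density at order $\rho$. A positive jet mass weight \cite{AQ} in
Eq.~(\ref{def}) gives $R_n=1-n\bar\sigma/Q^2+\cdots$, where $\bar\sigma>0$ is
the mean squared mass. The series of Refs.~\cite{KP,SBMS}, cut at order
$\rho^j$, omits terms of order $\rho^{j+1}$, and its first term with
$j\ge\beta$ no longer vanishes at $x=1$. A step function \cite{DLM} makes
$F_2$ discontinuous. It also removes at least the part $\xi>\xi_0$ of
Eq.~(\ref{inv}), which is of order $\rho^{\beta+1}$. Each of these
prescriptions thus leaves a power of $1/Q^2$, whereas Eq.~(\ref{main}) falls
exponentially in $Q$ at fixed $n$.

To see the size of the bound, take Eq.~(\ref{simple}) with
$W_0^2=M^2=0.88$~GeV$^2$. The large-argument expansion of $K_2$ in
Eq.~(\ref{bessel}) bounds $1-R_2$ by $3\times10^{-2}$ at $Q^2=2.7$~GeV$^2$ and
by $3\times10^{-6}$ at $Q^2=15$~GeV$^2$. These are the lowest and highest
scales of Ref.~\cite{YMM}. The gain in accuracy is asymptotic: at the lowest
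scales a high power such as $\rho^{\beta+1}$ can be numerically smaller.

We now show that no prescription, linear or not, improves on the form of
Eq.~(\ref{main}). Assume that
\[
c_1(1-\xi)^\beta\le f(\xi)\le c_2(1-\xi)^\beta\quad(\tfrac12\le\xi\le1),
\qquad A_2\le c_2,
\]
with $\beta,c_1,c_2>0$. \emph{Then there is a constant $C$, depending only on
these three numbers, with the following property. For $CQ/M\le N\le Q^2/M^2$,
every non-negative $F_2$ on $0<x\le1$, with or without an elastic peak,
satisfies}
\begin{equation}\label{lower}
\delta\equiv\max_{n=2,4,\dots;\ n\le N}\left|\frac{\mu_n}{A_n}-1\right|
\ge\exp\left(-\frac{CQ^2}{NM^2}\right).
\end{equation}

The proof uses the classical method for moment problems. We construct a
polynomial that is non-negative in the physical region but has a negative
twist-two integral. Below, $c_3,c_4,\dots$ are positive and depend only on
$\beta,c_1,c_2$. By taking $C$ large we may assume $\rho\le1/2$ and $N\ge12$.

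Consider the positive measures $d\nu=D\,d\xi$ on $\xi\le1$ and
$d\nu'=(1+u)^4(1-u)F_2\,dx$ on $\xi\le\xi_0$. The coefficients in
Eqs.~(\ref{id1}) and (\ref{id2}) are positive, so
\begin{equation}\label{close}
\left|\int\xi^{2j}(d\nu'-d\nu)\right|\le\delta\int\xi^{2j}d\nu,
\qquad 0\le2j\le N-6 .
\end{equation}
By Eq.~(\ref{D}), $D$ lies between two constant multiples of $(1-\xi)^\beta$
on $[1/2,1]$, and $\int d\nu$ is bounded.

For an integer $L\ge1$ put $Y=\xi^{2L}$, $v=1-Y$ and
$d\bar\nu=L^{\beta+1}Y\,d\nu$. Then
\begin{equation}\label{reg}
c_3t^{\beta+1}\le\bar\nu(v\le t)\le c_4t^{\beta+1},\qquad0<t\le1 .
\end{equation}
For $t\le1/2$ this holds because $v\le t$ is an interval ending at $\xi=1$, of
length between $t/2L$ and $t/L$, on which $1/2\le Y\le1$. For $t>1/2$ it
follows from monotonicity and from $\int\xi^{2L}d\nu=O(L^{-\beta-1})$.

For an integer $d\ge1$ take the Fej\'er kernel
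\[
S(Y)=\frac{\sin^2(d\theta)}{d^2\sin^2\theta},\qquad Y=\cos^2\theta .
\]
It obeys $0\le S\le\min\{1,1/(d^2v)\}$, and $S\ge4/\pi^2$ for $v\le1/d^2$. It
is a polynomial in $Y$ of degree $d-1$, with leading coefficient $4^{d-1}/d^2$
and all zeros in $[0,1]$. The absolute values of its coefficients therefore
sum to at most $8^d$. Let $b$ be the smallest integer above $\beta+2$, put
$v_0=1-\xi_0^{2L}$, and define
\[
T(Y)=Y\,(v-v_0)\,S(Y)^b .
\]
This polynomial has degree at most $bd$ and no constant term. It is
non-negative for $\xi\le\xi_0$, so $\int T\,d\nu'\ge0$. On the other hand,
\begin{equation}\label{neg}
L^{\beta+1}\int T\,d\nu=\int vS^b\,d\bar\nu-v_0\int S^b\,d\bar\nu
\le d^{-2\beta-4}\,(c_5-c_6v_0d^2).
\end{equation}
For the second integral we kept only $v\le1/d^2$ and used Eq.~(\ref{reg}). For
the first we split the range at $v=2^i/d^2$, $i\ge0$. By Eq.~(\ref{reg}) the
pieces are bounded by a constant times $d^{-2\beta-4}2^{-i(b-\beta-2)}$, which
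is summable.

Now choose $B\ge1$ with $c_6B/(16b)\ge c_5+1$, and set
\[
d=\left\lceil\frac{B}{N\rho}\right\rceil,\qquad
L=\left\lfloor\frac{N}{4bd}\right\rfloor .
\]
Since $N\rho\le1$, we have $d\le2B/(N\rho)$. If $C^2\ge8bB$, then
$N/(4bd)\ge1$, and so $L\ge1$ and $L\ge N/(8bd)$. From
$\xi_0=1-\rho\xi_0^2\le1-\rho/2$ and $L\rho\le1$ we get
$v_0\ge1-e^{-L\rho}\ge L\rho/2$. Hence $v_0d^2\ge B/(16b)$, and the right side
of Eq.~(\ref{neg}) is at most $-d^{-2\beta-4}$.

The degree of $T$ in $\xi$ is at most $2Lbd\le N/2\le N-6$, so
Eq.~(\ref{close}) applies to each of its terms. Also,
$L^{\beta+1}\int Y^jd\nu\le c_4$ for $j\ge1$. Therefore
\[
d^{-2\beta-4}\le L^{\beta+1}\int T\,(d\nu'-d\nu)\le2\cdot8^{bd}c_4\,\delta .
\]
This gives $\delta\ge e^{-c_7d}\ge\exp[-2Bc_7/(N\rho)]$, which is
Eq.~(\ref{lower}) once $C\ge2Bc_7$.

In this range of $N$, $\sqrt a$ is at most a constant times $N$. Let
$\delta_{\rm best}$ be the infimum of $\delta$ over all non-negative structure
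functions confined to $x\le1$. For non-increasing $f$, Eqs.~(\ref{main}) and
(\ref{lower}) together give
\begin{equation}\label{both}
\exp\left(-\frac{CQ^2}{NM^2}\right)\le\delta_{\rm best}
\le4\exp\left(-\frac{cQ^2}{NM^2}\right),
\end{equation}
with $c>0$ independent of $N$ and $Q$. The single prescription (\ref{def})
meets the upper bound for all $N$ at once. We have not determined the best
constant in the exponent. The lower bound concerns the moments up to $N$ taken
together, and it does not forbid fitting a few low moments exactly.

Eq.~(\ref{both}) sharpens the argument of Ref.~\cite{DGP}. The twist-two
moments must indeed fail by a finite amount once the spin reaches order
$Q^2/M^2$. But the failure that the threshold requires is exponentially small
in $Q^2/nM^2$, and it need not appear at any order of an expansion in
$nM^2/Q^2$.

\section{Conclusions}
We have given a re-scaling of the parton densities, Eq.~(\ref{def}), that
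removes the threshold problem and agrees with the twist-two OPE to all orders
in $1/Q^2$, both in the moments and at fixed $x<1$. It keeps the cross
sections non-negative for non-increasing densities, and its accuracy is
optimal in the sense of Eq.~(\ref{both}). For a scaling input it also respects
locality and the spectral condition. These principles and positivity therefore
do not require higher-twist terms. QCD does have such terms, and our
prescription lets them be fitted without an added power correction from the
treatment of the threshold.

The shape of $\tilde F_2$ at low $W$ depends on $W_0$ and $w$. It is not a
prediction for the resonances, and we have made no comparison with data.
Properties I--IV apply at any order in $\alpha_s$ under their stated
hypotheses, but locality has been proved only for a scaling input. Its
extension to logarithmic scaling violation, and to polarized and nuclear
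targets, is left for future work.

\end{document}
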